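\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Chat}{\hat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dz}{|\mathrm{d}z|^2}
\newcommand{\detg}{{\det}_g}
\newcommand{\bsum}{\sideset{}{^\pm}\sum}

\title{A short proof of the four formulas\\ for the two-loop Loewner potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Luo and Maibach described the Loewner potential of two disjoint smooth loops in
four ways: by Brownian loop measure, by determinants of Laplacians, by
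pre-Schwarzian derivatives, and by Loewner--Kufarev energy. We give a shorter
proof that the four descriptions agree. A symmetry argument replaces their
renormalization lemma for determinants, a rescaling removes the curvature terms
from the Polyakov--Alvarez formula, and one application of Green's identity
replaces their multiple Grunsky inequality and their inversion argument. No
determinant is evaluated explicitly and no Grunsky coefficients appear.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main result about the two-loop Loewner potential}
\label{sec:main}

The Loewner energy \cite{RW21} measures how far a Jordan curve $\gamma$ in the
Riemann sphere $\Chat$ is from being a circle. Wang \cite{Wan19} identified it
with the universal Liouville action of Takhtajan and Teo \cite{TT06} and, for
smooth $\gamma$, with $12(\cH(\gamma) - \cH(S^1))$. Here
\begin{equation}
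    \cH(\gamma) = \log \frac{\detg \Chat}{\detg D \, \detg D^*}
\end{equation}
is the Loewner potential, $D$ and $D^*$ are the two sides of $\gamma$, and
$\detg$ is the zeta-regularized determinant of the Laplacian of a smooth
conformal metric $g$ on $\Chat$ (Appendix~\ref{app:zeta}). Viklund and Wang
\cite{VW24} found a further description in terms of foliations. Luo and Maibach
\cite{LM24} extended these descriptions to pairs of loops, and their theorem is
the subject of this paper.

Let $\gamma_1, \gamma_2$ be disjoint smooth simple loops. They cut $\Chat$ into
disks $D_1, D_2$ with $\partial D_j = \gamma_j$ and an annulus $A$ of modulus
$\tau$. After a M\"obius transformation, $0 \in D_1$ and $\infty \in D_2$. Put
$r = e^{-2\pi\tau}$ and
\[
    U_1 = \{|z| < r\}, \qquad U_A = \{r < |z| < 1\}, \qquad
    U_2 = \{|z| > 1\} \cup \{\infty\}.
\]
Choose conformal maps $f_1 : U_1 \to D_1$, $f_A : U_A \to A$ and
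$f_2 : U_2 \to D_2$ such that $f_1(0) = 0$, $f_2(\infty) = \infty$, and $f_A$
takes the inner circle to $\gamma_1$. Sums over $j$ run over $\{1, A, 2\}$, and
\[
    L = \log \left| \frac{f_2'(\infty)}{f_1'(0)} \right| .
\]
For every such pair, the following four expressions are equal.
\begin{enumerate}
\item The two-loop Loewner potential, which is defined by
\begin{equation}
    \label{eq:def}
    \cH_2(\gamma_1, \gamma_2)
    = \cH(\gamma_1) + \cH(\gamma_2) + \Lambda^*(\gamma_1, \gamma_2).
\end{equation}
The last term is the normalized Brownian loop measure
(Appendix~\ref{app:blm}).

\item The determinant formula (Proposition~\ref{prop:det}). For a universal
constant $c_0$,
\begin{equation}
    \label{eq:det}
    \cH_2(\gamma_1, \gamma_2) = \cK(\gamma_1, \gamma_2) + c_0, \qquad
    \cK(\gamma_1, \gamma_2)
    := \log \frac{\detg \Chat}{\detg D_1 \, \detg A \, \detg D_2}.
\end{equation}

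\item The pre-Schwarzian formula (Theorem~\ref{thm:pre}),
\begin{equation}
    \label{eq:pre}
    \cH_2(\gamma_1, \gamma_2) = \cH_2(r S^1, S^1)
    + \frac{1}{12\pi} \sum_j \iint_{U_j} \left| \frac{f_j''}{f_j'} \right|^2 \dz
    - \frac{L}{3}.
\end{equation}

\item The Loewner--Kufarev formula (Theorem~\ref{thm:lk}),
\begin{equation}
    \label{eq:lk}
    \cH_2(\gamma_1, \gamma_2) = \cH_2(r S^1, S^1) + \frac{4}{3} S - \frac{L}{6}.
\end{equation}
Here $S$ is the energy~\eqref{eq:S} of the foliation of $\C \setminus \{0\}$ by
the images of concentric circles under $f_1, f_A, f_2$.
\end{enumerate}
These are Proposition~3.1, Theorem~3.2 and Theorem~3.5 of \cite{LM24}, under the
same hypotheses. There, \eqref{eq:lk} is stated up to an additive constant; the
proof below shows that this constant is zero.

\subsection{Motivation of the proofs and earlier work}

We follow \cite{LM24} in the order of the three steps and in the general tools:
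the existence and M\"obius invariance of $\Lambda^*$ \cite{FL13}, Dub\'edat's
formula for loop masses in bounded domains \cite{Dub09}, and the
Polyakov--Alvarez formula. They are stated in Appendix~\ref{app:background},
where Dub\'edat's formula is also proved. We use no result of \cite{LM24}, nor
the one-loop versions of \eqref{eq:pre} and \eqref{eq:lk}. The steps differ as
follows.
\begin{enumerate}
\item In \cite{LM24}, the limit defining $\Lambda^*$ is computed by a
renormalization lemma. That lemma transports the metric by an extended Riemann
map and uses Weisberger's determinants of disks and annuli \cite{Wei87}. We do
not compute the limit. The difference $\cH_2 - \cK$ turns out not to involve
$\gamma_2$, and it is symmetric in the two loops, so it is constant.

\item A metric that is flat except for a cap at $\infty$ is used in
\cite{Wan19} and \cite{LM24}. In \cite{LM24} the cap is fixed, and its terms are
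expanded and integrated by parts. We let the cap recede to $\infty$. At its
scale $f_2$ tends to the identity, so these terms tend to zero.

\item In \cite{LM24}, \eqref{eq:lk} is obtained by averaging \eqref{eq:pre} over
the pair and its inversion and then applying a multiple Grunsky inequality,
which is proved with Laurent series and slit contours. We instead factor the
difference of the integrands in \eqref{eq:pre} and \eqref{eq:lk} as a difference
of squares and apply Green's identity once. The nonexplicit boundary terms
cancel because a loop has the same tangent direction from both sides. This last
fact also underlies the flow-line identities of Viklund and Wang
\cite{VW20, VW24}.
\end{enumerate}

More recently, Luo \cite{Luo26} has proved an analogue of the relation between
\eqref{eq:det} and \eqref{eq:pre} for finitely connected domains, with $\infty$
placed in the multiply connected piece. The main theorems of that paper do not
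concern $\Lambda^*$ or $S$. Relations between Loewner energy and Brownian loops
are also studied in \cite{LVWW26}. We have seen only the opening sections of the
former and have not had access to the text of the latter, so the comparison
above is with \cite{LM24}.

\section{Equivalence of the four characterizations}

In this section we prove \eqref{eq:det}, \eqref{eq:pre} and \eqref{eq:lk}, each
from the one before it.

\subsection{Zeta-regularized determinants}

By Appendix~\ref{app:background}, $\cH_2$ and $\cK$ are independent of $g$ and
M\"obius invariant. Both are symmetric in the two loops. We write $\det$ without
a subscript for the Euclidean determinant of a bounded domain.

\begin{proposition}
\label{prop:det}
The difference $C = \cH_2 - \cK$ has the same value $c_0$ for all pairs of
disjoint smooth simple loops.
\end{proposition}

\begin{proof}
Normalize the pair as in Section~\ref{sec:main}, and let
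$\Omega = \Chat \setminus \overline{D_2}$ be the interior of $\gamma_2$. Take
$g$ to be Euclidean near $\overline\Omega$. In $\cH(\gamma_2) - \cK$ the
determinants of $\Chat$ and $D_2$ cancel, so
\[
    C(\gamma_1, \gamma_2) = \cH(\gamma_1) + \log\det D_1
    + \Lambda^*(\gamma_1, \gamma_2) - \log \frac{\det \Omega}{\det A}.
\]
Inserting the definition \eqref{eq:FL} of $\Lambda^*$ and Dub\'edat's formula
\eqref{eq:dubedat}, we get
\[
    C(\gamma_1, \gamma_2) = \cH(\gamma_1) + \log\det D_1
    + \lim_{R \to \infty} \left(
        \log \frac{\det (R\D \setminus \overline{D_1})}{\det R\D} - \log\log R
    \right).
\]
The right side does not involve $\gamma_2$. Thus the outer loop may be replaced
by any other loop surrounding the inner one without changing $C$. For all
sufficiently small $\varepsilon > 0$, it follows that
\[
    C(\gamma_1, \gamma_2)
    = C(\gamma_1, \varepsilon^{-1} S^1)
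    = C(\varepsilon S^1, 1/\gamma_1)
    = C(\varepsilon S^1, \varepsilon^{-1} S^1),
\]
where the middle equality is symmetry together with invariance under
$z \mapsto 1/z$. Given two pairs, use the same $\varepsilon$ for both.
\end{proof}

\subsection{Pre-Schwarzian formula}

The two remaining proofs share some notation. Write $z = e^{s + i\theta}$ and
\[
    p_j = \log |f_j'|, \qquad u_j = \log |f_j / z| .
\]
These functions are harmonic in $U_j$, including at $0$ and $\infty$. They are
smooth up to the boundary, since $f_j$ extends to a diffeomorphism of the
closures by the Kellogg--Warschawski theorem \cite[Chapter~3]{Pom92}.

\begin{lemma}
\label{lem:means}
The mean values $\bar p_j$ and $\bar u_j$ of $p_j$ and $u_j$ over a circle
$\{|z| = e^s\} \subset \overline{U_j}$ do not depend on $s$.
\end{lemma}

\begin{proof}
By the Cauchy--Riemann equations, their $s$-derivatives are the winding numbers
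of $f_j'$ and $f_j/z$ about $0$ along the circle. The image of the circle is a
smooth simple loop running counterclockwise around $0$. So $f_j$ has winding
number $1$, and by Hopf's Umlaufsatz so does the tangent vector $izf_j'$.
Dividing by $z$ gives winding number $0$ in both cases.
\end{proof}

Boundary terms will appear as signed sums over the two sides of the two circles,
\[
    \bsum X = X_1(rS^1) - X_A(rS^1) + X_A(S^1) - X_2(S^1).
\]
The sign is $+$ exactly when the outward normal of $U_j$ points toward
increasing $s$. If $X$ depends only on the circle, the sum is $0$. If $X$
depends only on $j$, the sum is $X_1 - X_2$. The mean value property at $0$ and
$\infty$ therefore gives
\begin{equation}
    \label{eq:means}
    \bsum \bar p = \bsum \bar u
    = \log|f_1'(0)| - \log|f_2'(\infty)| = -L .
\end{equation}

\begin{theorem}
\label{thm:pre}
Formula \eqref{eq:pre} holds for every pair of disjoint smooth simple loops,
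normalized as in Section~\ref{sec:main}.
\end{theorem}

\begin{proof}
Multiplying the loops and the maps $f_j$ by a nonzero complex number changes
neither side, so assume $f_2'(\infty) = 1$. Fix a smooth metric
$h = e^{2\psi}\dz$ on $\Chat$ with $\psi = 0$ on $2\D$. For large $R$, use the
metric $g = e^{2\psi(z/R)}\dz$. Then $f_j^* g = e^{2\sigma} g$ on $U_j$, where
\[
    \sigma(z) = p_j(z) + \psi(f_j(z)/R) - \psi(z/R).
\]
By Proposition~\ref{prop:det} and the isometry invariance of determinants,
\begin{equation}
    \label{eq:difference}
    \cH_2(\gamma_1, \gamma_2) - \cH_2(rS^1, S^1)
    = \sum_j \log \frac{\detg U_j}{{\det}_{e^{2\sigma} g} U_j}.
\end{equation}
We evaluate the right side by the Polyakov--Alvarez formula \eqref{eq:PA} and
let $R \to \infty$.

\emph{The region $|z| \le R$.} Since $f_2(z) = z + O(1)$, we have $|f_j| < 2R$
here for large $R$. Hence $g$ is Euclidean and $\sigma = p_j$. As
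$|\nabla p_j| = |f_j''/f_j'|$, the area terms over this region converge to the
integral term in \eqref{eq:pre}. On the boundary circles,
$k_g \, \dd\ell_g = \pm \dd\theta$ and
$\partial_n \sigma \, \dd\ell_g = \pm \partial_s p_j \, \dd\theta$, with the
signs of the sum above. By Lemma~\ref{lem:means} and \eqref{eq:means}, the
boundary terms add up to
\[
    \frac{1}{6\pi} \bsum 2\pi \bar p
    + \frac{1}{4\pi} \bsum 2\pi \, \partial_s \bar p = -\frac{L}{3}.
\]

\emph{The region $|z| \ge R$.} Substitute $z = R\xi$. Then $g$ becomes $R^2 h$,
and $\sigma$ becomes the function $\sigma_R$ determined by
\[
    F_R^* h = e^{2\sigma_R} h, \qquad F_R(\xi) = f_2(R\xi)/R .
\]
The area terms in \eqref{eq:PA} are unchanged when the metric is multiplied by a
constant, so this region contributes
\[
    \frac{1}{12\pi} \iint_{|\xi| \ge 1}
    \big( |\nabla \sigma_R|_h^2 + 2 K_h \sigma_R \big) \, \dd V_h .
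\]
In the coordinate $1/\xi$, the holomorphic maps $F_R$ converge locally uniformly
to the identity, because $f_2'(\infty) = 1$. Their derivatives converge as well.
Thus $\sigma_R \to 0$ in $C^1$ on the compact disk
$\{|\xi| \ge 1\} \cup \{\infty\}$, and the contribution tends to $0$.

The left side of \eqref{eq:difference} does not depend on $R$, so
\eqref{eq:pre} follows.
\end{proof}

\subsection{Loewner--Kufarev energy and Green's identity}

The loops $f_j(e^s S^1)$ foliate $\C \setminus \{0\}$. The leaf through $f_j(z)$
makes the angle $\arg(z f_j'(z)/f_j(z))$ with the circle about $0$ through that
point. Up to sign, this angle is the winding function of the foliation. The
energy duality theorem \cite[Theorem~1.2]{VW24} states that the Loewner--Kufarev
energy of a foliation is $\frac{1}{16\pi}$ times the Dirichlet integral of its
winding function. Dirichlet integrals are conformally invariant, so we may
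follow \cite{LM24} in taking as the definition
\begin{equation}
    \label{eq:S}
    S = \frac{1}{16\pi} \sum_j \iint_{U_j}
    \left| \nabla \arg \frac{z f_j'}{f_j} \right|^2 \dz .
\end{equation}

\begin{theorem}
\label{thm:lk}
For every pair of disjoint smooth simple loops, normalized as in
Section~\ref{sec:main},
\begin{equation}
    \label{eq:green}
    \sum_j \iint_{U_j} \left| \frac{f_j''}{f_j'} \right|^2 \dz
    - 16\pi S = 2\pi L .
\end{equation}
Consequently, \eqref{eq:lk} holds.
\end{theorem}

\begin{proof}
We drop the index $j$. The function $\arg(zf'/f)$ is conjugate to $p - u$, so
the integrand on the left of \eqref{eq:green} is
\[
    |\nabla p|^2 - |\nabla(p - u)|^2 = \nabla u \cdot \nabla(2p - u).
\]
Since $2p - u$ is harmonic, Green's identity turns the left side of
\eqref{eq:green} into
\begin{equation}
    \label{eq:boundary}
    \bsum \int_0^{2\pi} u \, \partial_s (2p - u) \, \dd\theta .
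\end{equation}
Consider a boundary circle $|z| = e^s$ and its image
$\gamma \in \{\gamma_1, \gamma_2\}$, oriented counterclockwise. Let $\beta(w)$
be the angle of the tangent to $\gamma$ at $w$, and put
\[
    \omega_\gamma = 2 \, \dd\beta - \dd \arg w, \qquad
    \text{so that} \quad \int_\gamma \omega_\gamma = 4\pi - 2\pi = 2\pi .
\]
We have $2p - u = \log |(izf')^2/(zf)|$, and $izf' = \partial_\theta f$ is the
tangent vector. The Cauchy--Riemann equations give
$\partial_s(2p - u) \, \dd\theta = f^* \omega_\gamma - \dd\theta$. With
$u = \log|f| - s$, this yields
\[
    \int_0^{2\pi} u \, \partial_s (2p - u) \, \dd\theta
    = \int_\gamma \log|w| \, \omega_\gamma - 2\pi s - 2\pi \bar u .
\]
The first two terms on the right are the same from both sides of the circle, so
they drop out of \eqref{eq:boundary}. By \eqref{eq:means}, the last one
contributes $2\pi L$. This proves \eqref{eq:green}, and substituting it into
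\eqref{eq:pre} gives \eqref{eq:lk}.
\end{proof}

This completes the proof of the main result.

\begin{remark}
The multiple Grunsky inequality \cite[Proposition~3.3]{LM24} was not needed, but
the classical area method recovers it quickly. Let $f_j$ be univalent on $U_j$
with disjoint images, $f_1(0) = 0$ and $f_2(\infty) = \infty$, and suppose that
$f_A$ has winding number $1$ about $0$. Let $E$ be the set omitted by all three
maps. Since $zf_j'/f_j$ has mean $1$ on each circle, $|zf_j'/f_j - 1|^2$ has the
same mean as $|zf_j'/f_j|^2 - 1$. Integrate against $\dd s \, \dd\theta$ over
$|s| < T$. The term $|zf_j'/f_j|^2$ gives the area of the image in the metric
$|\dd w|^2/|w|^2$, which is $4\pi T + 2\pi L + o(1)$ minus the area of $E$.
Letting $T \to \infty$,
\[
    \sum_j \iint_{U_j} \left| \frac{f_j'}{f_j} - \frac{1}{z} \right|^2 \dz
    = 2\pi L - \iint_E \frac{|\dd w|^2}{|w|^2} \le 2\pi L .
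\]
\end{remark}

\appendix

\section{Background}
\label{app:background}

\subsection{Brownian loop measure}
\label{app:blm}

Let $\mu_z^t$ be the Brownian bridge measure on loops of duration $t$ rooted at
$z$, with total mass $1/(4\pi t)$. The Brownian loop measure \cite{LW04} is
$\int_0^\infty \frac{\dd t}{t} \iint_\C \mu_z^t \, \dz$. (The speed of the
Brownian motion is immaterial, since $\dd t/t$ is scale invariant.) Write
$\Lambda_{R\D}(\gamma_1, \gamma_2)$ for the mass of the loops in $R\D$ that meet
both $\gamma_1$ and $\gamma_2$. Field and Lawler \cite{FL13} proved that for
disjoint nonpolar compact sets, and in particular for disjoint Jordan curves,
the limit
\begin{equation}
    \label{eq:FL}
    \Lambda^*(\gamma_1, \gamma_2) = \lim_{R \to \infty}
    \big( \Lambda_{R\D}(\gamma_1, \gamma_2) - \log\log R \big)
\end{equation}
exists, is finite, and is M\"obius invariant.

\subsection{Determinants of Laplacians}
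\label{app:zeta}

For a smoothly bounded domain $U \subsetneq \Chat$, let $\zeta_U$ be the
spectral zeta function of the positive Dirichlet Laplacian $\Delta_U$ in the
metric $g$, and set $\detg U = \exp(-\zeta_U'(0))$. For $U = \Chat$, omit the
zero eigenvalue and divide the result by the area of $(\Chat, g)$. In both
cases, the Polyakov--Alvarez formula \cite{Pol81, Alv83, OPS88} states that for
$\sigma \in C^\infty(\overline U)$,
\begin{equation}
    \label{eq:PA}
    \begin{aligned}
    \log \frac{\detg U}{{\det}_{e^{2\sigma} g} U}
    = {} & \frac{1}{12\pi} \iint_U
        \big( |\nabla\sigma|_g^2 + 2 K_g \sigma \big) \, \dd V_g \\
    & + \frac{1}{6\pi} \int_{\partial U} k_g \sigma \, \dd\ell_g
      + \frac{1}{4\pi} \int_{\partial U} \partial_n \sigma \, \dd\ell_g .
    \end{aligned}
\end{equation}
Here $K_g$ is the Gaussian curvature, $k_g$ the geodesic curvature, and
$\partial_n$ the outward normal derivative. When $\Chat$ is cut along smooth
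loops, the area terms of the pieces add up to that of $\Chat$, and the boundary
terms cancel in pairs. Hence $\cH$ and $\cK$ do not depend on $g$. Since
determinants are invariant under isometries, $\cH$ and $\cK$ are also M\"obius
invariant.

The following is a special case of \cite[Proposition~2.1]{Dub09}. We include the
standard heat kernel proof.

\begin{lemma}
In the setting of Section~\ref{sec:main}, let
$\Omega = \Chat \setminus \overline{D_2}$ and suppose that
$\overline\Omega \subset R\D$. Then
\begin{equation}
    \label{eq:dubedat}
    \Lambda_{R\D}(\gamma_1, \gamma_2)
    = \log \frac{\det \Omega}{\det A}
    + \log \frac{\det (R\D \setminus \overline{D_1})}{\det R\D}.
\end{equation}
\end{lemma}

\begin{proof}
The loops that stay in a bounded domain $U$ have mass
$T_U(t) = \operatorname{Tr} e^{-t\Delta_U}$ under $\iint \mu_z^t \, \dz$. A loop
in $R\D$ meets both curves exactly when it stays in neither
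$R\D \setminus \overline{D_1}$ nor $\Omega$, and these two domains intersect in
$A$. By inclusion--exclusion, the mass of such loops is
\[
    \Theta(t) = T_{R\D}(t) - T_{R\D \setminus \overline{D_1}}(t)
    - T_\Omega(t) + T_A(t).
\]
This function decays exponentially as $t \to \infty$. As $t \to 0$ it is
$O(e^{-\delta/t})$ for some $\delta > 0$, because the bridge must travel from
$\gamma_1$ to $\gamma_2$. The corresponding alternating sum of zeta functions is
therefore the entire function
$\alpha \mapsto \Gamma(\alpha)^{-1} \int_0^\infty t^{\alpha - 1} \Theta(t) \, \dd t$.
Its derivative at $0$ is
$\int_0^\infty \Theta(t) \, \dd t / t = \Lambda_{R\D}(\gamma_1, \gamma_2)$, which
is \eqref{eq:dubedat}.
\end{proof}

\end{document}
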